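# Summing tails: a short proof that the Sato–Segal–Wilson and Jimbo–Miwa–Ueno tau functions coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cafasso and Wu proved that the Sato–Segal–Wilson tau function of a point of the loop-group Grassmannian equals, up to a constant, the generalized Jimbo–Miwa–Ueno tau function of the associated Riemann–Hilbert problem. Their proof and its later simplification both pass through the Szegő–Widom constant and Widom's differentiation formula. We give a direct proof from Jacobi's formula and one elementary observation: summing the tails of a series counts its $k$-th term $k$ times, and so differentiates it. The proof requires no smoothness of the loop.

## 1. Known proofs and what is new

Let $W=\gamma H_+$ be a point of the big cell of the Grassmannian, and let $g(\mathbf t;z)$ run through an abelian group of holomorphic loops. Two functions of $\mathbf t$ are attached to these data.

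- The Sato–Segal–Wilson function $\tau_{SSW}$ is a Fredholm determinant [SW].
- The generalized Jimbo–Miwa–Ueno function $\tau_{JMU}$ of Bertola [B1] is defined, up to a constant factor, by its logarithmic derivatives. These are contour integrals built from the solution of the Riemann–Hilbert problem with jump $J=g^{-1}\gamma$.

The main theorem of Cafasso and Wu [CW, Theorem 2.11] says that the two functions coincide.

**The original proof.** In [CW], both functions are identified with the Szegő–Widom constant $\det\big(T(J)T(J^{-1})\big)$, where $T(\cdot)$ denotes a block Toeplitz operator. Two theorems of Widom are quoted: the limit theorem [W2], and the formula for the derivative of the constant in terms of two factorizations of $J$ [W1].

**The simplest earlier proof known to me.** Cafasso, Gavrylenko and Lisovyy [CGL, Lemma 2.2, Theorem 2.3 and §2.2.2] avoid the limit theorem and prove Widom's differentiation formula directly, for jumps analytic near the circle. Their route has five steps:

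1. Identify $\tau_{SSW}$ with the Szegő–Widom constant.
2. Invert both Toeplitz operators, using the two factorizations of the jump.
3. Apply Jacobi's formula, and rearrange the result as a trace on $L^2(S^1)$ involving two Cauchy–Plemelj operators.
4. Find the integral kernels of these operators, and compute the trace by integrating along the diagonal.
5. Specialize the resulting two-term formula to variations of $g$.

Related variational formulas are known for other objects: Malgrange's regularized Toeplitz trace (recalled in [B2]), determinants of integrable kernels [B2, BR], and the tau function defined through the central extension of the smooth loop group [TU].

**What is new.** The contribution is a simpler proof. Of the five steps above, it keeps only Jacobi's formula, applied to the definition of $\tau_{SSW}$ itself. The resulting trace is read off in the monomial basis by summing the tails of the Riemann–Hilbert solution.

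There is no intermediate determinant, no second factorization, no inversion formula for Toeplitz operators, and no integral kernel. No result of [CW] or of Widom is used. The hypotheses also become weaker: $\gamma$ need not be analytic as in [CGL], or in $L^\infty\cap H^{1/2}$ as in [CW].

Two ingredients have antecedents. Step 2 below is an infinitesimal form of the cocycle property of the Segal–Wilson tau function. Identity (6) is equivalent to a formula for affine coordinates given for formal $2\times2$ loops by Balogh and Yang [BY, Lemma 2.1]. Its sum (7) is the diagonal value of the two-variable kernel of [BY] and [CGL]; we obtain it without constructing that kernel.

The formula of [W1, CGL] also allows $\gamma$ to vary. That case is not part of the Cafasso–Wu theorem and is not treated here.

## 2. Statement

Write $L^2(S^1,\mathbb C^n)=H_+\oplus H_-$, where $H_+$ is spanned by the nonnegative powers of $z$ and $H_-$ by the negative powers. Let $p_\pm$ be the projections. Operators act on matrix functions column by column. A dot denotes $\partial_t$ and a prime denotes $\partial_z$. We write $\operatorname{tr}$ for the matrix trace and $\operatorname{Tr}$ for the trace on $H_+$.

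We make two assumptions.

**(W)** The subspace $W$ is the graph of a bounded operator $h_W:H_+\to H_-$. The $n\times n$ matrix function $\gamma$ is in $L^2$, and the columns of $z^m\gamma$, $m\ge0$, span a dense subspace of $W$.

**(G)** For some $R>1$, the matrix functions $g(t;z)$ and $g(t;z)^{-1}$ are bounded and holomorphic in $|z|<R$. They are continuously differentiable in $t$ in the supremum norm on that disc.

**The tau function.** Put $a=g^{-1}|_{H_+}$ and $b=p_+g^{-1}|_{H_-}$. As in [SW, CW],

$$
\tau(t)=\tau_{SSW}(t)=\det\big(1+a^{-1}b\,h_W\big).
$$

**The Riemann–Hilbert problem.** Let $J=g^{-1}\gamma$. A solution is an $L^2$ matrix function

$$
\Gamma_-(z)=I+\sum_{k\ge1}\Gamma_kz^{-k}
$$

such that $\Gamma_+:=\Gamma_-J$ has no negative Fourier coefficients. This includes every sectionally holomorphic solution with continuous, bounded or Hardy-class $H^2$ boundary values. We do not assume that $\Gamma_\pm$ are invertible.

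Put $\Xi=-g^{-1}\dot g$. This function is holomorphic in $|z|<R$, and $\dot J=\Xi J$. Thus $\Xi$ is the factor $\dot JJ^{-1}$ in the equation that defines $\tau_{JMU}$:

$$
\partial_t\log\tau_{JMU}=\oint\operatorname{tr}\big(\Gamma_-^{-1}\Gamma_-'\,\Xi\big)\frac{dz}{2\pi i}. \tag{1}
$$

The integral is over the unit circle approached from outside. That is, it is the limit as $\rho\downarrow1$ of the integrals over $|z|=\rho$, oriented counterclockwise. This is the ordinary integral over $S^1$ when $\Gamma_-^{\pm1}$ are $C^1$ up to the boundary. It is the usual duality pairing when $\Gamma_-^{\pm1}$ lie in the Sobolev space $H^{1/2}$, because dilations converge in that space.

> **Theorem.** Assume (W) and (G). At every $t$ for which the Riemann–Hilbert problem is solvable, $\tau(t)\neq0$, the matrix $\Gamma_-(z)$ is invertible for $|z|>1$, and
> $$
> \frac{\dot\tau}{\tau}=\oint_{|z|=\rho}\operatorname{tr}\big(\Gamma_-^{-1}\Gamma_-'\,\Xi\big)\frac{dz}{2\pi i}\qquad\text{for all }1<\rho<R. \tag{2}
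> $$
> Hence $\tau_{SSW}$ satisfies the equations (1) defining $\tau_{JMU}$, and the two coincide up to a constant factor.

**This contains the theorem of [CW].** There $W=\gamma H_+$ with $\gamma$ bounded, and $p_+:W\to H_+$ is an isomorphism. So (W) holds. The loops $g$ are entire, and $t$ is any one of the coordinates on the group, the others being fixed. Condition (G) spells out the differentiability implicit in (1). We do not need the group to be abelian.

We also drop the unitarity conditions written in [CW]. Taken literally, unitarity and the normalization $p_+\gamma=I$ would force $\gamma=I$, by Parseval's identity. Our statement covers both the literal reading and the intended $GL_n$-valued one.

In fact (W) holds for every closed subspace $W$ with $zW\subset W$ and $p_+|_W$ bijective. Take $\gamma=(1+h_W)I$. Then $p_+(z^m\gamma)$ is $z^mI$ plus lower powers, so the columns of these projections span all polynomials. The required density follows.

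## 3. Proof

We use only the following textbook facts about a trace-class operator $K$ [GK, Chapters III–IV].

- **Fredholm alternative.** The operator $1+K$ is injective if and only if it is invertible, if and only if $\det(1+K)\ne0$.
- **Jacobi's formula.** If $F=1+K$ is invertible and $K$ is differentiable in trace norm, then $\partial_t\log\det F=\operatorname{Tr}(\dot FF^{-1})$.
- **The trace.** It is invariant under similarity and is the sum of the diagonal entries in any orthonormal basis.

Define two operators on $H_+$:

$$
A=p_+g^{-1}(1+h_W)=a+bh_W,\qquad F=gA=1+a^{-1}bh_W .
$$

Then $\tau=\det F$.

To see that the facts above apply, let $c=\sum_{k\ge0}c_kz^k$ be bounded by $M$ in $|z|<R$. The operator $p_+c_kz^k|_{H_-}$ has rank at most $nk$ and norm at most $MR^{-k}$. So $p_+c|_{H_-}$ has trace norm at most $nM\sum_k kR^{-k}$. It follows that $p_+\Xi|_{H_-}$ is trace class, and that $b$ and $F-1$ are continuously differentiable in trace norm.

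Fix $t$ at which a solution $\Gamma_-$ exists, and put $V=g^{-1}W$. Square-summable series in $z^{-1}$ converge in $|z|>1$ and multiply as formal series. Identities between them may therefore be read either on $S^1$ or in $|z|>1$.

### Step 1. The subspace $V$ is a graph

The jump condition gives

$$
\Gamma_-f\ \text{ has no negative Fourier coefficients, for every } f\in V. \tag{3}
$$

Indeed, this holds for the columns of $z^mJ$, $m\ge0$. These span a dense subspace of $V$, and multiplication by $\Gamma_-$ is continuous from $L^2$ to $L^1$.

If $f\in V\cap H_-$, then $\Gamma_-f$ contains only negative powers, so it vanishes by (3). Since $\Gamma_-$ is invertible near $\infty$, we get $f=0$. Thus $A$ and $F$ are injective. By the Fredholm alternative they are invertible, and $\tau\ne0$.

Put $h=p_-g^{-1}(1+h_W)A^{-1}:H_+\to H_-$. Then

$$
g^{-1}(1+h_W)=(1+h)A, \tag{4}
$$

so $V$ is the graph of $h$.

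### Step 2. Differentiate the determinant

We have $\dot g=-g\Xi$ and $\partial_t(g^{-1})=\Xi g^{-1}$. Differentiate $F=g\,p_+g^{-1}(1+h_W)$, then use (4) and $\Xi H_+\subset H_+$:

$$
\dot F=-g\,\Xi A+g\,p_+\Xi(1+h)A=g\,(p_+\Xi h)\,A .
$$

So $\dot FF^{-1}=g(p_+\Xi h)g^{-1}$, and Jacobi's formula gives

$$
\dot\tau/\tau=\operatorname{Tr}(p_+\Xi h). \tag{5}
$$

### Step 3. Sum the tails

For $j\ge0$, let $h_j=h(z^jI)$. The columns of $z^jI+h_j$ lie in $V$, so by (3) the sum $z^j\Gamma_-+\Gamma_-h_j$ has no negative powers. But $\Gamma_-h_j$ has only negative powers. It must therefore cancel the tail of $z^j\Gamma_-$:

$$
\Gamma_-h_j=-\sum_{k>j}\Gamma_kz^{j-k}. \tag{6}
$$

For $j=0$ this says $\Gamma_-(I+h_0)=I$. Hence $\Gamma_-(z)$ is invertible for $|z|>1$.

Multiply (6) on the left by $z^{-j-1}\Gamma_-^{-1}$ and sum over $j\ge0$. The coefficient $\Gamma_k$ occurs exactly $k$ times, for $j=0,\dots,k-1$. Thus

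$$
\sum_{j\ge0}z^{-j-1}h_j=-\Gamma_-^{-1}\sum_{k\ge1}k\,\Gamma_kz^{-k-1}=\Gamma_-^{-1}\Gamma_-'. \tag{7}
$$

The double series converges absolutely and uniformly on $|z|=\rho>1$, because the $\Gamma_k$ are bounded.

In the monomial basis of $H_+$, the $j$-th diagonal block of $p_+\Xi h$ is the coefficient of $z^j$ in $\Xi h_j$. This coefficient can be computed on any circle $|z|=\rho$ with $1<\rho<R$. By (5) and (7),

$$
\frac{\dot\tau}{\tau}
=\sum_{j\ge0}\oint_{|z|=\rho}\operatorname{tr}\big(\Xi\,z^{-j-1}h_j\big)\frac{dz}{2\pi i}
=\oint_{|z|=\rho}\operatorname{tr}\big(\Xi\,\Gamma_-^{-1}\Gamma_-'\big)\frac{dz}{2\pi i}.
$$

This is (2). ∎

## 4. Complements

The proof is complete. We record that the accompanying statements of [CW] follow from it in a few lines each.

**(a) Closedness and uniqueness.** By (2), the Malgrange form on the right of (1) is $d\tau/\tau$. So it is closed and $\tau_{JMU}$ exists, with no need for the curvature formula of [B1]. The solution of the Riemann–Hilbert problem is unique, since $\Gamma_-=(I+h_0)^{-1}$.

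**(b) The problem is solvable exactly when $\tau\neq0$.** One direction is Step 1. Conversely, suppose $\tau\ne0$. Then $A$ is invertible, and $V$ is the graph of the bounded operator $h$ in (4).

For $u=\sum_j u_jz^j\in H_+$, the coefficient of $z^{-1}$ in $hu$ is a bounded linear function of $u$. It therefore equals $\sum_jC_ju_j$ for matrices $C_j$ with $\sum_j\|C_j\|^2<\infty$. Put

$$
\Gamma_-=I-\sum_{j\ge0}C_jz^{-j-1}.
$$

By construction, the coefficient of $z^{-1}$ in $\Gamma_-f$ vanishes for every $f=u+hu\in V$. Taking for $f$ the columns of $z^mJ$, $m\ge0$, shows that $\Gamma_-J$ has no negative Fourier coefficients.

**(c) The generalized Sato formula** [CW, Corollary 2.12]. The matrix $w=g(I+h_0)=g\Gamma_-^{-1}$ has columns in $W$ and satisfies $p_+(g^{-1}w)=I$. So it is the Baker function. We have

$$
\Gamma_-^{-1}\Gamma_-'=g^{-1}g'-g^{-1}w'w^{-1}g .
$$

The first term contributes nothing to (2), by Cauchy's theorem. Hence

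$$
\partial_t\log\tau=\oint_{|z|=\rho}\operatorname{tr}\big(w'w^{-1}\dot g\,g^{-1}\big)\frac{dz}{2\pi i}.
$$

**(d) The Szegő–Widom constant.** Suppose, as in [CW], that $\gamma^{\pm1}$ are bounded and $p_+\gamma=I$. Then $\gamma H_-\subset H_-$. For $u\in H_+$, the vector

$$
\gamma p_+\gamma^{-1}u=u-\gamma p_-\gamma^{-1}u
$$

lies in $W$ and projects to $u$, so it equals $(1+h_W)u$. With $T(J)=p_+J|_{H_+}$, this gives $T(J)T(J^{-1})=Ag=g^{-1}Fg$. Therefore $\tau=\det\big(T(J)T(J^{-1})\big)$, and by the theorem the same holds for $\tau_{JMU}$ up to a constant.

**Example.** Let $n=2$, $\gamma=I+z^{-1}E_{12}$ and $g=I+tzE_{21}$, where $E_{ij}$ are the matrix units. Then $(F-1)u=-tE_{22}u_0$, so $\tau=1-t$. For $t\neq1$,

$$
\Gamma_-=I-\frac{E_{12}}{(1-t)z},\qquad \Xi=-zE_{21}.
$$

The integral in (2) equals $-1/(1-t)$, which is $\dot\tau/\tau$.
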